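\documentclass[reqno,english]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,times}
\usepackage[colorlinks=true]{hyperref}
\hypersetup{urlcolor=blue, citecolor=blue, linkcolor=red}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\SN}{\mathbb{S}^N}

\title[A transport proof of the sharp Beckner inequality]{A Transport Proof of the Sharp Beckner Inequality for Axially Symmetric Functions on $\mathbb{S}^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gui, Li, Wei and Ye showed that, in every dimension $N\geq 3$, the constant in Beckner's inequality can be halved for axially symmetric functions with vanishing center of mass, and that only constants give equality. We give a short direct proof, which uses neither a minimizer nor an Euler--Lagrange equation. It rests on a localized logarithmic Hardy--Littlewood--Sobolev inequality on the line, whose constant is proportional to the measure of the set where mass is moved. After a conformal dilation, mass moves in each direction on a set of measure at most $\frac12$, and this produces the sharp constant.
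\end{abstract}

\maketitle
\hypersetup{linkcolor=black}
\tableofcontents

\section{Introduction and main results}

\subsection{Sharp Beckner's inequality}

Let $dw$ be the uniform probability measure on $\SN$. The Paneitz operator $P_N$ annihilates constants and acts on spherical harmonics of degree $j\geq1$ as multiplication by
\begin{equation*}
p_j:=\frac{\Gamma(j+N)}{\Gamma(j)}.
\end{equation*}
Given $\alpha>0$ and $u\in H^{\frac N2}(\SN)$, put
\begin{equation*}
J_{\alpha,N}(u):=\frac{\alpha}{2}\int_{\SN}uP_Nu\,dw+(N-1)!\int_{\SN}u\,dw-\frac{(N-1)!}{N}\log\int_{\SN}e^{Nu}dw.
\end{equation*}
Beckner's inequality \cite{Beckner1993} says that $J_{1,N}\geq0$. Among functions with $\int_{\SN}\xi e^{Nu}dw=0$, the functional stays bounded below for all $\alpha>\frac12$, by work of Chang and Yang \cite{ChangYang1995} and Wei and Xu \cite{WX1998}. The generalized Chang--Yang conjecture asserts that it is nonnegative on this class whenever $\alpha\geq\frac12$.

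On $\mathbb{S}^2$, the conjecture was proved by Gui and Wei \cite{GW2000} under axial symmetry and by Gui and Moradifam \cite{GM2018} in general. In higher dimensions, the first results for axially symmetric functions are due to Gui, Hu and Xie \cite{GHW2022,GHX2021}, and the value $\frac12$ was reached for $N=4$ in \cite{LWY2022} and for $N=6,8$ in \cite{GLWY2025}.

We call $u$ axially symmetric if it depends only on $x=\xi_1$, and we set
\begin{equation*}
\mathcal{L}_{r,N}:=\left\{u\in H^{\frac N2}(\SN):\ u=u(x),\ \int_{\SN}xe^{Nu}dw=0\right\}.
\end{equation*}
Written as an integral in $x\in(-1,1)$, the functional is usually normalized as
\begin{equation*}
\mathcal{I}_{\alpha,N}:=c_N^{-1}J_{\alpha,N},\qquad c_N^{-1}:=\int_{-1}^1(1-x^2)^{\frac N2-1}dx=\frac{2^{N-1}\Gamma(\frac N2)^2}{(N-1)!}.
\end{equation*}
The purpose of this paper is to give a simple proof of the following theorem of Gui, Li, Wei and Ye \cite[Theorem 1.1]{GLWYaxial}.

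\begin{theorem}\label{main}
For every integer $N\geq3$ and every $\alpha\geq\frac12$,
\begin{equation*}
\inf_{u\in\mathcal{L}_{r,N}}\mathcal{I}_{\alpha,N}(u)=0,
\end{equation*}
and the infimum is attained exactly at the constant functions.
\end{theorem}

The proof in \cite{GLWYaxial} is variational. A minimizer is obtained from the Chang--Yang lower bound. The Kazdan--Warner identity removes the Lagrange multiplier, and elliptic theory gives smoothness. A second moment is then bounded through Gegenbauer expansions, and the second variation excludes non-constant minimizers. The same authors removed the symmetry assumption in \cite{GLWYfull} by a similar scheme, with the moment bound coming from the Green function of $P_N$. Gui, Hu, Li, Wei, Xie and Ye \cite{GHLWXY} then classified all solutions of the Euler--Lagrange equation for $\alpha\geq\frac12$, $\alpha\neq1$. They use pointwise estimates in place of the second variation and treat $N=3$ separately.

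Our argument is confined to axially symmetric functions and does not classify critical points. In exchange, it needs none of the steps just listed. It applies directly to each $u\in\mathcal{L}_{r,N}$, at the endpoint $\alpha=\frac12$, and in all dimensions $N\geq 3$ at once. The only outside facts used are the Funk--Hecke and Rodrigues formulas and the exponential integrability of functions in $H^{\frac N2}$.

The idea is as follows. By duality, it is enough to prove $H\geq NE$, where $H$ is the entropy and $E$ is the logarithmic energy of the normalized density $e^{Nu}$. Let $T$ be the monotone map that carries the uniform measure to this density along the meridians. The set $A_+$ where $T$ moves mass north and the set $A_-$ where it moves mass south interact with negative energy. The key estimate, Theorem \ref{local}, bounds the energy of each of these sets by $\frac2N$ times its measure times its entropy. Finally, the center-of-mass condition ensures that conformal dilations only decrease $H-NE$, and a suitable dilation gives both $A_+$ and $A_-$ measure at most $\frac12$.

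Several ingredients have well-known sources. The duality with the logarithmic Hardy--Littlewood--Sobolev (log-HLS) inequality is due to Beckner \cite{Beckner1993} and Carlen and Loss \cite{CL1992}; constrained log-HLS inequalities are studied in \cite{GKSV}. The use of convexity along monotone maps goes back to McCann \cite{McCann1997}. Closest in method are the transport proofs of the unconstrained log-HLS inequality on the line and for radial functions in the plane; see Calvez and Carrillo \cite{CC2012}. Lemma \ref{transport} is a variant of Talagrand's transport inequality \cite{Talagrand1996}, with a hypothesis resembling a bound on a Stein kernel (compare \cite{Saumard}). Splitting at a median is borrowed from the proof of Cheeger's inequality \cite{Cheeger1970}. We have not found Theorem \ref{local}, or its use in this problem, in the literature.

\subsection{Outline of the paper}

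Section \ref{preliminary} transfers the problem to the real line. The localized log-HLS inequality is proved in Section \ref{Sec: local}, and Theorem \ref{main} is deduced from it in Section \ref{proofmain}.

\section{Preliminaries}\label{preliminary}

\subsection{The logarithmic kernel on the cylinder}

Write points of $\SN$ as
\begin{equation*}
\xi=\left(\tanh s,\frac{\omega}{\cosh s}\right),\qquad \eta=\left(\tanh t,\frac{\omega'}{\cosh t}\right),\qquad s,t\in\R,\quad \omega,\omega'\in\mathbb{S}^{N-1}.
\end{equation*}
Then $dw=d\nu(s)\,d\omega$, where $d\omega$ is the uniform probability measure on $\mathbb{S}^{N-1}$ and
\begin{equation*}
d\nu(s):=g(s)\,ds,\qquad g(s):=c_N\cosh^{-N}s.
\end{equation*}
Moreover,
\begin{equation}\label{cylinder}
\log(1-\xi\cdot\eta)=\log\bigl(\cosh(s-t)-\omega\cdot\omega'\bigr)-\log\cosh s-\log\cosh t.
\end{equation}
This leads to the even kernel
\begin{equation*}
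K(s):=\int_{\mathbb{S}^{N-1}}\log(\cosh s-\omega_1)\,d\omega.
\end{equation*}

\begin{lemma}\label{kernel}
Let $N\geq3$. Then $K\in C^1(\R)$, and $\kappa:=K'$ is odd, bounded and strictly increasing. It satisfies
\begin{equation}\label{subadd}
\kappa(s+t)\leq\kappa(s)+\kappa(t),\qquad s,t\geq0.
\end{equation}
Furthermore,
\begin{equation}\label{potential}
\int_\R K(s-t)\,d\nu(t)=\log\cosh s+\mathrm{const},\qquad \int_\R\kappa(s-t)\,d\nu(t)=\tanh s.
\end{equation}
\end{lemma}

\begin{proof}
Write $(\omega_1,\omega_2)=\varrho(\cos\theta,\sin\theta)$. Since $N\geq3$, we have $\varrho<1$ almost everywhere. Averaging over $\theta$ first gives
\begin{equation*}
K(s)=\int_{\mathbb{S}^{N-1}}\log\frac{\cosh s+\sqrt{\cosh^2s-\varrho^2}}{2}\,d\omega,\qquad
\kappa(s)=\int_{\mathbb{S}^{N-1}}\frac{\sinh s}{\sqrt{\cosh^2s-\varrho^2}}\,d\omega.
\end{equation*}
The last integrand is odd in $s$ and bounded by $1$. Its derivative $(1-\varrho^2)(\cosh^2s-\varrho^2)^{-\frac32}\cosh s$ is positive, and decreasing for $s\geq0$. Hence $\kappa$ is continuous, strictly increasing, and concave on $[0,\infty)$. Together with $\kappa(0)=0$, concavity gives \eqref{subadd}.

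By rotation invariance, $\int_{\SN}\log(1-\xi\cdot\eta)\,dw(\eta)$ does not depend on $\xi$. In view of \eqref{cylinder}, this is the first identity in \eqref{potential}. The second is its derivative.
\end{proof}

\subsection{Duality}

Let $\mathcal{F}$ be the set of positive continuous probability densities $f$ on $\R$ with $\int_\R f^2/g\,ds<\infty$. This set is invariant under translations, because $g(s+c)/g(s)$ is bounded in $s$ for each $c$. For $f\in\mathcal{F}$, the functions $|s|f$ and $f\log(f/g)$ are integrable, and we define
\begin{equation*}
H(f):=\int_\R f\log\frac fg\,ds,\qquad E(f):=-\iint_{\R^2}K(s-t)\,(f-g)(s)\,(f-g)(t)\,ds\,dt.
\end{equation*}

\begin{lemma}\label{duality}
Let $u\in H^{\frac N2}(\SN)$ be axially symmetric, and set
\begin{equation*}
\rho:=\frac{e^{Nu}}{\int_{\SN}e^{Nu}dw},\qquad f(s):=\rho(\tanh s)\,g(s).
\end{equation*}
Then $f\in\mathcal{F}$, and for every $\alpha\geq\frac12$,
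\begin{equation*}
J_{\alpha,N}(u)\geq\frac{(N-1)!}{N}\bigl(H(f)-NE(f)\bigr).
\end{equation*}
\end{lemma}

\begin{proof}
As a function of $x$, $u$ lies in $H^1_{\mathrm{loc}}(-1,1)$ and is therefore continuous. By Trudinger's embedding \cite{Strichartz1972}, $e^{v}$ is integrable for every $v\in H^{\frac N2}(\SN)$. Thus $\rho\in L^2(\SN)$ and $f\in\mathcal{F}$.

By the Funk--Hecke formula (see \cite{Mori1998}), the kernel $-\log(1-\xi\cdot\eta)$ acts on spherical harmonics of degree $j\geq1$ as multiplication by
\begin{equation*}
-c_N\int_{-1}^1\log(1-z)F_j(z)(1-z^2)^{\frac N2-1}dz.
\end{equation*}
Here $F_j$ is the normalized Gegenbauer polynomial, given by Rodrigues' formula
\begin{equation*}
F_j(z)(1-z^2)^{\frac N2-1}=\frac{(-1)^j\Gamma(\frac N2)}{2^j\Gamma(j+\frac N2)}\frac{d^j}{dz^j}(1-z^2)^{j+\frac N2-1}.
\end{equation*}
After $j$ integrations by parts, the multiplier takes its classical value
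\begin{equation*}
\frac{c_N\Gamma(\frac N2)\Gamma(j)}{2^j\Gamma(j+\frac N2)}\int_{-1}^1(1-z)^{\frac N2-1}(1+z)^{j+\frac N2-1}dz=\frac{(N-1)!}{p_j}.
\end{equation*}
Let $u_j$ and $\rho_j$ be the components of degree $j$ of $u$ and $\rho$ in $L^2(dw)$. Since $\rho-1$ has mean zero, the last two terms of \eqref{cylinder} drop out, and
\begin{equation*}
E(f)=-\iint_{\SN\times\SN}\log(1-\xi\cdot\eta)(\rho(\xi)-1)(\rho(\eta)-1)\,dw\,dw=\sum_{j\geq1}\frac{(N-1)!}{p_j}\|\rho_j\|^2.
\end{equation*}
Also $H(f)=N\int_{\SN}u\rho\,dw-\log\int_{\SN}e^{Nu}dw$. Using $\alpha\geq\frac12$ and completing the square, we get
\begin{equation*}
J_{\alpha,N}(u)-\frac{(N-1)!}{N}H(f)=\sum_{j\geq1}\left(\frac{\alpha p_j}{2}\|u_j\|^2-(N-1)!\,\langle u_j,\rho_j\rangle\right)\geq-(N-1)!\,E(f).\qedhere
\end{equation*}
\end{proof}

\subsection{Monotone transport}\label{Sec: transport}

Let $f\in\mathcal{F}$, and let $F$ and $G$ be the distribution functions of $f$ and $g$. Then $T:=F^{-1}\circ G$ is an increasing homeomorphism of $\R$ which pushes $\nu$ forward to $f\,ds$. We write $Ts$ for $T(s)$. Expanding $E(f)$ gives
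\begin{equation}\label{EQ}
E(f)=\iint_{\R^2}Q(s,t)\,d\nu(s)\,d\nu(t),
\end{equation}
with the symmetric integrable kernel
\begin{equation*}
Q(s,t):=K(Ts-t)+K(s-Tt)-K(Ts-Tt)-K(s-t)=\int_s^{Ts}\bigl[\kappa(r-t)-\kappa(r-Tt)\bigr]dr.
\end{equation*}
Here and below, integrals between two limits are oriented. Since $\kappa$ is strictly increasing,
\begin{equation}\label{signQ}
\operatorname{sign}Q(s,t)=\operatorname{sign}\bigl[(Ts-s)(Tt-t)\bigr].
\end{equation}

\section{A localized log-HLS inequality}\label{Sec: local}

In this section $f\in\mathcal{F}$ is fixed, and $T$ and $Q$ are as in Section \ref{Sec: transport}.

\begin{theorem}\label{local}
Let $A\subset\R$ be an open set such that $Ts=s$ for all $s\in\partial A$. Then
\begin{equation*}
\iint_{A\times A}Q\,d\nu\,d\nu\leq\frac{2\nu(A)}{N}\int_Af\log\frac fg\,ds.
\end{equation*}
\end{theorem}

\begin{remark}
For $A=\R$ this reads $E(f)\leq\frac2NH(f)$, which is the sharp log-HLS inequality for axially symmetric densities. The gain lies in the factor $\nu(A)$.
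\end{remark}

The proof needs two lemmas. For a nonempty open interval $I$, a point $r\in I$ and a bounded continuous function $b$, we write $I_-:=I\cap(-\infty,r)$, $I_+:=I\cap(r,\infty)$ and
\begin{equation}\label{defh}
h_b(r):=\int_{I_+}(b-\bar b)\,d\nu=\frac{1}{\nu(I)}\int_{I_+}\int_{I_-}\bigl(b(s)-b(t)\bigr)\,d\nu(t)\,d\nu(s),
\end{equation}
where $\bar b$ is the $\nu$-average of $b$ over $I$.

\begin{lemma}\label{transport}
Suppose that $T(I)=I$, that $b$ is strictly increasing, and that $h_b\leq\Lambda g$ on $I$ for some $\Lambda>0$. Then
\begin{equation}\label{transportineq}
\int_I\int_s^{Ts}\bigl(b(r)-b(s)\bigr)\,dr\,d\nu(s)\leq\Lambda\int_If\log\frac fg\,ds.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\bar b=0$. Put $h:=h_b$, $S:=T^{-1}$ and $\Phi:=F-G$. Then $h'=-bg$ and $G\circ S=F$. Since $T(I)=I$, the function $\Phi$ vanishes at both ends of $I$.

We first record the behavior near these ends. Let $\delta(r):=\min\{\nu(I_-),\nu(I_+)\}$. As a function of $\nu(I_-)$, $h$ has derivative $-b$. It is therefore strictly concave, and it vanishes at both ends, so $\delta\leq Ch$ for some constant $C$. Also $|\Phi|\leq C\sqrt\delta$, by the Cauchy--Schwarz inequality and $f/g\in L^2(\nu)$. Consequently $g\log h$, $f\log h$ and $\Phi h'/h$ are integrable on $I$, and $\Phi\log h\to0$ at both ends.

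A point $r$ lies between $s$ and $Ts$ exactly when $s$ lies between $Sr$ and $r$. By Tonelli's theorem, the left side of \eqref{transportineq} equals $\int_IR\,dr$, where
\begin{equation*}
R(r):=\int_{Sr}^r\bigl(b(r)-b(s)\bigr)\,d\nu(s)=-b(r)\Phi(r)+h(r)-h(Sr).
\end{equation*}
We have $R\geq0$ because $b$ is increasing. With $z:=(h\circ S)/h$, the hypothesis $h\leq\Lambda g$ therefore gives
\begin{equation}\label{Rbound}
0\leq\frac R\Lambda\leq\frac ghR=\frac{h'}{h}\Phi+g-gz.
\end{equation}
In particular, $gz$ is integrable on $I$. Integrating by parts and using that $S$ pushes $f\,dr$ forward to $\nu$, we find
\begin{equation*}
\int_I\frac{h'}{h}\Phi\,dr=\int_I(g-f)\log h\,dr=\int_If\log z\,dr.
\end{equation*}
The inequality $\log y\leq y-1$ with $y=gz/f$ yields $f\log z-gz\leq f\log(f/g)-f$. Since $\int_If\,dr=\int_Ig\,dr$, integrating \eqref{Rbound} over $I$ proves \eqref{transportineq}.
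\end{proof}

For a Borel set $B\subset\R$, define
\begin{equation*}
b_B(s):=\int_B\kappa(s-t)\,d\nu(t).
\end{equation*}

\begin{lemma}\label{hbound}
Let $I$ be a nonempty open interval contained in an open set $A$. Then $h_{b_A}\leq\frac{\nu(A)}{N}g$ on $I$.
\end{lemma}

\begin{proof}
Fix $r\in I$ and set
\begin{equation*}
\Sigma_I:=\int_{I_+}\int_{I_-}\kappa(s-t)\,d\nu(t)\,d\nu(s).
\end{equation*}
As $\kappa$ is odd, $\kappa(s-t)$ has integral zero over $I\times I$ and over $I_+\times I_+$. The first formula in \eqref{defh} thus gives $h_{b_I}(r)=\Sigma_I$.

Next let $t<s$ be points of $I$ and let $y\notin I$. Then $y$ is not between $t$ and $s$, so \eqref{subadd} and oddness give $\kappa(s-y)-\kappa(t-y)\leq\kappa(s-t)$. Hence $b_{A\setminus I}(s)-b_{A\setminus I}(t)\leq\nu(A\setminus I)\kappa(s-t)$. By the second formula in \eqref{defh},
\begin{equation*}
h_{b_A}(r)=h_{b_I}(r)+h_{b_{A\setminus I}}(r)\leq\Sigma_I+\frac{\nu(A\setminus I)}{\nu(I)}\Sigma_I=\nu(A)\frac{\Sigma_I}{\nu(I)}.
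\end{equation*}
Now write
\begin{equation*}
\frac{\Sigma_I}{\nu(I)}=\left(\frac{1}{\nu(I_+)}+\frac{1}{\nu(I_-)}\right)^{-1}\cdot\frac{\Sigma_I}{\nu(I_+)\nu(I_-)}.
\end{equation*}
The second factor is the average of the positive function $\kappa(s-t)$ over $I_+\times I_-$. Since $\kappa$ is increasing, neither factor decreases when $I_+$ is extended to $(r,\infty)$ or when $I_-$ is extended to $(-\infty,r)$. Finally, $b_\R=\tanh$ by \eqref{potential}, and $g'=-Ng\tanh$. Therefore
\begin{equation*}
\frac{\Sigma_I}{\nu(I)}\leq\Sigma_\R=\int_r^\infty b_\R\,d\nu=\frac{g(r)}{N}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Since $K$ is convex,
\begin{equation*}
K(Ts-Tt)\geq K(s-t)+\kappa(s-t)\bigl[(Ts-s)-(Tt-t)\bigr].
\end{equation*}
Inserting this in the definition of $Q$, and using that $K$ is even and $\kappa$ is odd, we obtain
\begin{equation*}
Q(s,t)\leq\int_s^{Ts}\bigl[\kappa(r-t)-\kappa(s-t)\bigr]dr+\int_t^{Tt}\bigl[\kappa(r-s)-\kappa(t-s)\bigr]dr.
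\end{equation*}
The two terms have the same integral over $A\times A$, so
\begin{equation*}
\iint_{A\times A}Q\,d\nu\,d\nu\leq2\int_A\int_s^{Ts}\bigl(b_A(r)-b_A(s)\bigr)\,dr\,d\nu(s).
\end{equation*}
We may assume $A\neq\emptyset$, so that $b_A$ is bounded, continuous and strictly increasing. Every component $I$ of $A$ satisfies $T(I)=I$, because $T$ fixes its finite endpoints. By Lemma \ref{hbound}, Lemma \ref{transport} applies on $I$ with $b=b_A$ and $\Lambda=\nu(A)/N$. Summing over the components finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main}]
Constants belong to $\mathcal{L}_{r,N}$, and $J_{\alpha,N}$ vanishes on them. Let $u\in\mathcal{L}_{r,N}$, and let $f$ be the density given by Lemma \ref{duality}. The center-of-mass condition becomes
\begin{equation}\label{center}
\int_\R f(s)\tanh s\,ds=0.
\end{equation}
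Set $D:=H-NE$. By Lemma \ref{duality}, it suffices to show that $D(f)\geq0$, with equality only if $f=g$.

\textbf{Step 1: Translations decrease $D$.}
For $c\in\R$, let $f_c:=f(\cdot+c)\in\mathcal{F}$; on the sphere, this is a conformal dilation. By \eqref{potential} and the formula for $g$,
\begin{equation*}
D(f_c)=\int_\R f\log f\,ds+N\iint_{\R^2}K(s-t)f(s)f(t)\,ds\,dt-N\int_\R f(s)\log\cosh(s-c)\,ds+C_N,
\end{equation*}
where $C_N$ depends only on $N$. The last integral is strictly convex in $c$, and by \eqref{center} its derivative vanishes at $c=0$. Hence
\begin{equation}\label{step1}
D(f)\geq D(f_c),\quad\text{with equality only if }c=0.
\end{equation}

\textbf{Step 2: Splitting at a median.}
Let $T_0$ be the monotone map associated with $f$, and let $c$ be a median of $T_0s-s$ with respect to $\nu$. The monotone map associated with $f_c$ is $T=T_0-c$. Thus the open sets
\begin{equation*}
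A_+:=\{s:\ Ts>s\},\qquad A_-:=\{s:\ Ts<s\}
\end{equation*}
satisfy $\nu(A_\pm)\leq\frac12$, and $T$ fixes their boundary points. Put
\begin{equation*}
H_\pm:=\int_{A_\pm}f_c\log\frac{f_c}{g}\,ds.
\end{equation*}
Since $T(A_\pm)=A_\pm$, we have $H_\pm\geq\int_{A_\pm}(f_c-g)\,ds=0$. The complement of $A_+\cup A_-$ is fixed pointwise by $T$, so $f_c=g$ almost everywhere on it. Hence $H(f_c)=H_++H_-$.

Let $Q$ be the kernel associated with $f_c$. By \eqref{signQ}, it vanishes unless both variables lie in $A_+\cup A_-$, and it is negative on $A_+\times A_-$. From \eqref{EQ} and Theorem \ref{local} we get
\begin{equation*}
NE(f_c)\leq2\nu(A_+)H_++2\nu(A_-)H_--2N\iint_{A_+\times A_-}|Q|\,d\nu\,d\nu.
\end{equation*}
As $2\nu(A_\pm)\leq1$, this and \eqref{step1} give
\begin{equation}\label{final}
D(f)\geq D(f_c)\geq2N\iint_{A_+\times A_-}|Q|\,d\nu\,d\nu\geq0.
\end{equation}

\textbf{Step 3: The case of equality.}
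Suppose that $D(f)=0$. Then $c=0$ by \eqref{step1} and \eqref{final}. Moreover, \eqref{signQ} and \eqref{final} force one of the open sets $A_\pm$ to be empty. The continuous function $\tanh(Ts)-\tanh s$ therefore does not change sign. Its integral with respect to $\nu$ is zero, by \eqref{center} and the evenness of $g$. Hence $T$ is the identity, $f=g$, and $u$ is constant.
\end{proof}

\end{document}
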